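\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}

\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Toric symplectic spaces with isolated singularities]
{A direct proof of the classification of toric symplectic spaces with
isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Burns, Guillemin and Lerman
that a compact toric symplectic space with isolated singularities is
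determined by its labelled moment polytope. The proof starts from the
local normal form near an orbit. It uses no symplectic cuts, no
earlier convexity or classification theorem, and no sheaf cohomology.
\end{abstract}
\maketitle

\section{Introduction}

How much of a symplectic space can be read off from the image of a
moment map? For a compact toric manifold, Delzant \cite{D} showed that
everything can. Lerman and Tolman \cite{LT} proved the same for
orbifolds, once the facets of the image are labelled by integers.
Burns, Guillemin and Lerman \cite{BGL} went on to allow isolated
conical singularities, which correspond to non-simple vertices of the
polytope. Their proof is a reduction to earlier global theorems, and
it has three ingredients.
\begin{enumerate}
\item The cones at the singular points are analyzed with the convexity
and connectedness theorem for proper moment maps \cite{LMTW}.
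\item These cones are removed by symplectic cuts \cite{Lcuts}. The
results of \cite{LT} on compact orbifolds, which rest on orbifold
Morse theory, are applied to the cut spaces, and the pieces of the
polytope are reassembled.
\item Uniqueness comes from the sheaf cohomology argument of
\cite[Section~7]{LT}, which in turn uses the work of Haefliger and
Salem \cite{HS} on orbit-preserving diffeomorphisms.
\end{enumerate}

\subsection*{What does the classification depend on?}

There are other routes to parts of the theorem. Karshon and Lerman
\cite{KL} classified non-compact toric manifolds by an equivalence of
categories with symplectic principal bundles over manifolds with
corners; they attribute the idea of reducing to free actions to
Meinrenken. Wolbert \cite{W} extended their method to spaces with
isolated singularities. He does not need compactness, but his top
stratum is a manifold. For convexity there is the local-to-global
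principle of \cite{CDM, HNP, BK}. Its hypothesis is that the map is
already convex, and open onto its image, near every point. At a
singular point this is a global statement about the link, which has to
be proved first.

In this paper we prove the full theorem of \cite{BGL},
Theorem~\ref{thm1} below, from the local normal form and elementary
topology and calculus. Both halves of the proof take place on the open
set where the torus acts freely.

For convexity we lift line segments to the space of free orbits. At
every other orbit, singular or not, we need only one local supporting
hyperplane, and at a singular point the definition supplies one. So we
never have to study the moment image of a link. The resulting
Lemma~\ref{lem-convex} is a version for maps of Tietze's theorem that
a connected open set with local supporting hyperplanes is convex
\cite{T, V}. Lifting segments is a classical way to invert a local
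homeomorphism; for another criterion giving both injectivity and a
convex image, see \cite{ZG}.

For uniqueness we identify the free parts of the two spaces by global
action-angle coordinates, as in \cite{Du, KL}. Each local isomorphism
differs from this identification by the time-one flow of a function.
We average these functions with a partition of unity, and the flow of
the average corrects the identification so that it extends. The use of
such functions, and their smoothness (Lemma~\ref{lem-smooth}), come
from \cite[Section~7]{LT}, which is joint work of Lerman and Tolman
with Woodward. Here the fixed identification leaves no cocycle to
trivialize, and an integral formula takes the place of \cite{HS}.

\section{Convexity and uniqueness for toric spaces with isolated
singularities}

We first fix terminology and state the theorem. Four lemmas follow,
and then the proof.

Throughout, $G$ is a torus of dimension $n\geq 1$ with Lie algebra
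$\fg$ and integral lattice $\Z_G$, and $\T^n=\R^n/\Z^n$. Orbifolds are
effective, so a diffeomorphism is a homeomorphism that lifts locally
to diffeomorphisms of charts. A {\em toric orbifold} is a connected
symplectic orbifold $(X,\omega)$ of dimension $2n$, not necessarily
compact, with an effective action of $G$ and an invariant moment map
$\Phi:X\to\fg^*$. Our sign convention is
$\iota(\xi_X)\omega=-d\langle\Phi,\xi\rangle$. An {\em isomorphism} is
an equivariant symplectomorphism that intertwines the moment maps. A
polytope in $\fg^*$ is {\em rational} if its facets have normals in
$\Z_G$. It is {\em simple at a point} if the facets through that point
have linearly independent normals.

\begin{remark}\label{rm-model}
Here is the basic example. Let $v_1,\dots,v_n\in\Z_G$ be linearly
independent, and let $y_j=\langle\cdot,v_j\rangle+c_j$ be affine
coordinates on $\fg^*$. The homomorphism $\T^n\to G$,
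$t\mapsto\exp\sum t_jv_j$, is onto and has a finite kernel $\Gamma$.
So $\C^n/\Gamma$ is a toric orbifold, with moment map given by
\[
y_j\circ\Phi=\pi|z_j|^2 .
\]
We call it a {\em model}. Its moment map identifies the orbit space
with the orthant $\{y_1,\dots,y_n\geq 0\}$, and the free orbits with
the interior of the orthant. At a point where $z_j$ is the only
vanishing coordinate, the orbifold structure group is
$\{t\in\R/\Z\mid tv_j\in\Z_G\}$. Hence $v_j$ is the primitive inward
normal to the wall $y_j=0$ multiplied by the order of this group.
\end{remark}

A {\em toric symplectic cone} is a $2n$-dimensional symplectic
orbifold $(N,\omega)$ with an effective symplectic action of $G$ and a
commuting free proper action $\rho_t$ of $\R$ such that
$\rho_t^*\omega=e^t\omega$. Its {\em link} is $N/\R$. It has a moment
map $\mu$ with $\mu\circ\rho_t=e^t\mu$. Adding a vertex $*$ at
$t=-\infty$ gives the topological cone $N\cup\{*\}$ on the link. The
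following notion is that of \cite{BGL}.

\begin{definition}\label{def-space}
A {\em toric symplectic singular $G$-space with isolated
singularities} is a Hausdorff $G$-space $M$, with a continuous map
$\Phi:M\to\fg^*$ and a discrete set of {\em singular points}
$x_\alpha$, subject to these conditions.
\begin{enumerate}
\item The complement $M_{reg}$ of the singular points is a toric
orbifold with moment map $\Phi$. In particular it is connected.
\item An invariant neighborhood of $x_\alpha$ is identified with a
neighborhood of $*$ in $N_\alpha\cup\{*\}$, where $N_\alpha$ is a
toric symplectic cone with compact link. Away from $x_\alpha$ the
identification is an equivariant symplectomorphism.
\item The link is not a quotient of $S^{2n-1}$ by a finite subgroup of
$\T^n$.
\item (Reeb type.) There is an affine function
$\ell_\alpha=\langle\,\cdot-\Phi(x_\alpha),Y_\alpha\rangle$ on $\fg^*$
such that $f_\alpha:=\ell_\alpha\circ\Phi$ is positive on a punctured
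neighborhood of $x_\alpha$.
\end{enumerate}
\end{definition}

Near $x_\alpha$ we have $\Phi-\Phi(x_\alpha)=\mu$, so
$f_\alpha\circ\rho_t=e^tf_\alpha>0$. Therefore $df_\alpha\neq0$ on the
punctured neighborhood. Also, for small $\varepsilon>0$, the level set
$\{f_\alpha=\varepsilon\}$ in this neighborhood meets each $\R$-orbit
once and transversally, so it is diffeomorphic to the link.

\begin{theorema}[Burns, Guillemin and Lerman]\label{thm1}
For a compact connected toric symplectic singular $G$-space
$(M,\omega,\Phi)$ with isolated singularities, the following hold.
\begin{enumerate}
\item The set $\Delta=\Phi(M)$ is a convex rational polytope, simple
at every point that is not a vertex.
\item Each fiber of $\Phi:M\to\Delta$ is a single $G$-orbit.
\item Label each facet of $\Delta$ by the order of the structure group
at the points over its relative interior. If a second such space $M'$
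has the same labelled polytope, then there is an equivariant
homeomorphism $M\to M'$ that matches the singular points and restricts
to an isomorphism $M_{reg}\to M'_{reg}$.
\end{enumerate}
\end{theorema}

We quote two basic facts about a Hamiltonian action of $G$ on a
connected orbifold. First, an effective action is free on a dense open
set \cite[Corollary~2.7]{LT}. The second is the local normal form
\cite[Lemmas~3.1 and~3.5]{LT}. Suppose a point has stabilizer $H$,
structure group $\Gamma$ and symplectic slice $V/\Gamma$. Then the
action of $H$ on $V/\Gamma$ comes from a symplectic representation on
$V$ of an extension $\hat H$ of $H$ by $\Gamma$, and a neighborhood of
the orbit is equivariantly symplectomorphic to a neighborhood of the
zero section in
\begin{equation}\label{eq-nf}
(T^*G\times V/\Gamma)/\!/_0H=G\times_H(\fh^\circ\times V/\Gamma),
\end{equation}
where $\fh^\circ\subset\fg^*$ is the annihilator of the Lie algebra of
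$H$. In the toric case this takes the following well-known form.

\begin{lemma}\label{lem-local}
Every orbit of a toric orbifold has an invariant neighborhood
isomorphic to an open subset of a model. If $z_1,\dots,z_k$ are the
coordinates that vanish on the orbit, then the germ of the orbifold
along the orbit is determined up to isomorphism by $v_1,\dots,v_k$ and
the value of $\Phi$ on the orbit.
\end{lemma}

\begin{proof}
Let $k=\dim H$. Counting dimensions in \eqref{eq-nf} gives
$\dim V=2k$. Since free orbits are dense, $\hat H$ acts faithfully on
$V$. So we may assume that $\hat H\subset U(k)$ and that its identity
component is the diagonal torus $\T^k$. As $H$ is abelian, the adjoint
action of $\hat H$ is trivial. But $\T^k$ is its own centralizer in
$U(k)$, so $\hat H=\T^k$. Thus \eqref{eq-nf} depends only on the
homomorphism $\T^k\to H\subset G$, that is, on the images
$v_1,\dots,v_k\in\Z_G$ of the standard basis.

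Write $G=H\times K$ with $K$ a subtorus. Then \eqref{eq-nf} is
$\C^k/\Gamma\times T^*K$. Choose a basis $v_{k+1},\dots,v_n$ of
$\Z_K$, use polar coordinates to embed a neighborhood of the zero
section of $T^*K$ in $(\C^\times)^{n-k}$, and choose the constants
$c_j$ to match the moment maps.
\end{proof}

The next lemma contains all the convexity that we need.

\begin{lemma}\label{lem-convex}
Let $W$ be a compact Hausdorff space and $\psi:W\to\R^n$ a continuous
map. Let $W^\circ$ be a connected dense open subset such that
$\psi:W^\circ\to\R^n$ is a local homeomorphism. Suppose that for each
$w\in W\smallsetminus W^\circ$,
\begin{enumerate}
\item[(a)] $w$ is isolated in its fiber, and
\item[(b)] some affine function $\ell$ satisfies $\ell(\psi(w))=0$ and
$\ell\circ\psi>0$ on $W^\circ$ near $w$.
\end{enumerate}
Then $\psi$ is a homeomorphism onto a convex set.
\end{lemma}

\begin{proof}
Given $w\notin W^\circ$, choose an open neighborhood $O$ such that
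$\ell\circ\psi>0$ on $O\cap W^\circ$ and $\overline O$ contains no
other point of the fiber of $w$. The compact set $\psi(\partial O)$
misses some open ball $B$ centered at $\psi(w)$. Hence
\begin{equation}\label{eq-trap}
\text{a connected subset of $\psi\inv(B)$ that meets $O$ is contained
in $O$.}
\end{equation}

Fix $p\in W^\circ$ and take $\psi(p)$ as the origin. Let $\Omega$ be
the set of $b\in\R^n$ for which the segment from $0$ to $b$ lifts to a
path in $W^\circ$ starting at $p$. The lift is unique; call its
endpoint $s(b)$. A local homeomorphism that is injective on a compact
set is injective near that set, so each lift extends to a section of
$\psi$ over a convex neighborhood of the segment. Thus $\Omega$ is
open and star-shaped, $s$ is continuous, and $s(\Omega)$ is open.

We claim that $s(\Omega)$ is also closed in $W^\circ$. Let
$s(b_i)\to q\in W^\circ$ and put $b=\psi(q)=\lim b_i$. If
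$b\in\Omega$, then $q=s(b)$, as required. Suppose not. Let $Tb$, with
$0<T\leq1$, be the first point of the segment $[0,b]$ outside
$\Omega$, and let $w$ be a cluster point of $s(tb)$ as $t\uparrow T$.
Then $\psi(w)=Tb$. Moreover $w\notin W^\circ$, since otherwise a local
inverse of $\psi$ at $w$ would continue the lift to $Tb$. Take $\ell$,
$O$, $B$ for $w$, and pick $t_0<T$ with $t_0b\in B$ and
$s(t_0b)\in O$. Let $t_1\in[T,1]$ satisfy $t_1b\in B$. For large $i$
the path $s(tb_i)$, $t_0\leq t\leq t_1$, starts in $O$ and lies over
$B$. By \eqref{eq-trap},
\[
s(t_1b_i)\in O .
\]
If $T=1$, this gives $q\in\overline O$, so $q=w\notin W^\circ$, a
contradiction. If $T<1$, choose $t_1>T$. Then
$\ell(t_1b)=\lim\ell(t_1b_i)\geq0$. This is again a contradiction,
because $\ell$ is affine and $\ell(t_0b)>0=\ell(Tb)$.

By connectedness $s(\Omega)=W^\circ$. So $\psi$ maps $W^\circ$
homeomorphically onto a set that is star-shaped about $\psi(p)$. Since
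$p$ was arbitrary, this set is convex, and so is its closure
$\psi(W)$.

Finally, let $w\notin W^\circ$, with $O$ and $B$ as above. The set
$s(\Omega\cap B)$ is connected and dense in $\psi\inv(B)$. By
\eqref{eq-trap} it lies in $O$. Hence $\psi\inv(B)\subset\overline O$,
and $w$ is the only point of its fiber. So $\psi$ is injective, and by
compactness it is a homeomorphism onto its image.
\end{proof}

We say that a toric orbifold $X$ {\em lies over} $D\subset\fg^*$ if
$\Phi$ induces a homeomorphism $X/G\to D$. Its invariant open sets are
then the sets $X_U=\Phi\inv(U)$ with $U$ open in $D$. Apply
Lemma~\ref{lem-local} to the orbit over $a\in D$. The image of the
resulting neighborhood is open both in $D$ and in the orthant, so
\begin{equation}\label{eq-corner}
D \text{ coincides with } \{y_1,\dots,y_k\geq0\} \text{ near } a .
\end{equation}
We call $v_1,\dots,v_k$ the {\em weighted normals} at $a$. By
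Remark~\ref{rm-model} they are determined by the walls of $D$ through
$a$ and the orders of the structure groups over these walls. We write
$U^\circ$ for the interior of $U$ in $\fg^*$. By \eqref{eq-corner},
$X_{U^\circ}$ is the set of points of $X_U$ where $G$ acts freely.

For $h\in C^\infty(U^\circ)$, the time-one map of the Hamiltonian flow
of $h\circ\Phi$ is the automorphism
\[
\tau_h(m)=\exp(dh_{\Phi(m)})\cdot m
\]
of $X_{U^\circ}$. Clearly $\tau_{h+h'}=\tau_h\tau_{h'}$.

\begin{lemma}\label{lem-smooth}
The map $\tau_h$ extends to an automorphism of $X_U$ if and only if
$h\circ\Phi$ extends to a smooth function on $X_U$.
\end{lemma}

\begin{proof}
A smooth extension of $h\circ\Phi$ is invariant. Its Hamiltonian flow
preserves the compact fibers of $\Phi$, so it is complete, and the
time-one map extends $\tau_h$.

The converse is local, since extensions from a dense set are unique.
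So we work in a model and regard functions of $y$ as functions of $z$.
On a small ball $Q\subset\C^n$, centered at a given point $z^0$, the
extension of $\tau_h$ lifts to a smooth map $F:Q\to\C^n$. The set
$Q^\times=Q\cap(\C^\times)^n$ is connected, and $\Gamma$ acts freely
on $(\C^\times)^n$. So after composing $F$ with an element of $\Gamma$
we have
\[
F_j=u_jz_j\quad\text{on }Q^\times,\qquad\text{where }
u_j=e^{2\pi\sqrt{-1}\,\partial h/\partial y_j}.
\]
Each $u_j$ extends smoothly to $Q$. If $z^0_j\neq0$, divide by $z_j$.
If $z^0_j=0$, note that
$\partial F_j/\partial z_j=u_j+y_j\,\partial u_j/\partial y_j$. Since
$|u_j|=1$, we get on $Q^\times$
\[
u_j(z)=\int_0^1\frac{d}{dr}\Big(r^2u_j(z_1,\dots,rz_j,\dots,z_n)\Big)dr
=\int_0^1 2r\,\frac{\partial F_j}{\partial z_j}
(z_1,\dots,rz_j,\dots,z_n)\,dr ,
\]
and the last expression is smooth on all of $Q$.

Because $Q$ is a ball and $Q^\times$ is connected and dense, a
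function on $Q^\times$ extends smoothly to $Q$ whenever its
differential does. Apply this first to $\partial h/\partial y_j$,
whose differential is $du_j/(2\pi\sqrt{-1}\,u_j)$, and then to $h$,
whose differential is
$\sum(\partial h/\partial y_j)\,d(\pi|z_j|^2)$.
\end{proof}

\begin{lemma}\label{lem-unique}
Let $X$ and $X'$ be toric orbifolds that lie over the same convex set
$D$ and have the same weighted normals at each point. Then they are
isomorphic.
\end{lemma}

\begin{proof}
The principal $G$-bundle $X_{D^\circ}\to D^\circ$ is trivial, because
$D^\circ$ is convex. Identify $G$ with $\T^n$ and let $(\eta,\theta)$
be the coordinates on $X_{D^\circ}\cong D^\circ\times\T^n$. The form
$\omega-\sum d\eta_j\wedge d\theta_j$ is closed and basic. By the
Poincar\'e lemma it equals $\sum d\eta_j\wedge db_j$ for some
functions $b_j(\eta)$. Replacing $\theta_j$ by $\theta_j+b_j$ gives
$\omega=\sum d\eta_j\wedge d\theta_j$. Doing the same for $X'$, we
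obtain an isomorphism $\phi:X_{D^\circ}\to X'_{D^\circ}$.

By Lemma~\ref{lem-local} we can cover $D$ by open balls $B_i$ such
that over each $U_i=D\cap B_i$ there is an isomorphism
$\phi_i:X_{U_i}\to X'_{U_i}$. Over the convex set $U_i^\circ$ the map
$\phi\inv\phi_i$ has the form
$(\eta,\theta)\mapsto(\eta,\theta+g(\eta))$ with
$g:U_i^\circ\to\R^n$. It is symplectic, so $\sum g_j\,d\eta_j$ is
closed, and hence equal to $dh_i$ for some
$h_i\in C^\infty(U_i^\circ)$. That is,
\[
\phi_i=\phi\,\tau_{h_i}\quad\text{over }U_i^\circ .
\]
Now $\phi_i\inv\phi_j$ extends $\tau_{h_j-h_i}$. By
Lemma~\ref{lem-smooth}, $(h_j-h_i)\circ\Phi$ extends smoothly to
$X_{U_i\cap U_j}$.

Take a smooth partition of unity $\{\chi_j\}$ on $\bigcup B_j$
subordinate to $\{B_j\}$, and put $h=\sum\chi_jh_j$ on $D^\circ$. On
$U_i^\circ$ we have
\[
h-h_i=\sum_j\chi_j\,(h_j-h_i),
\]
so $(h-h_i)\circ\Phi$ extends smoothly to $X_{U_i}$. By
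Lemma~\ref{lem-smooth} again, $\phi\,\tau_h=\phi_i\,\tau_{h-h_i}$
extends to an isomorphism $X_{U_i}\to X'_{U_i}$ for every $i$. These
extensions agree on overlaps by density, and so define an isomorphism
$X\to X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $W=M/G$, let $\psi:W\to\fg^*$ be induced by $\Phi$, and let
$W^\circ$ be the set of free orbits. By Lemma~\ref{lem-local},
$W^\circ$ is open and dense, and $\psi$ is a local homeomorphism on
it. It is connected, because every point of the connected space
$M_{reg}/G$ has a neighborhood that meets $W^\circ$ in a dense
connected set. At a non-free orbit in $M_{reg}$, conditions (a) and
(b) of Lemma~\ref{lem-convex} hold in the model, with $\ell=y_1$. At
$x_\alpha$ both follow from the Reeb condition, with
$\ell=\ell_\alpha$. Hence $\psi$ is a homeomorphism onto $\Delta$, and
$\Delta$ is convex. This proves (2). It also shows that $M_{reg}$ lies
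over $D=\Delta\smallsetminus\{\Phi(x_\alpha)\}$.

By \eqref{eq-corner}, a point of $D$ is an extreme point of $\Delta$
only if $k=n$, in which case the orbit over it is a fixed point. The
points $x_\alpha$ are fixed as well. All fixed points are isolated: a
model has only one, and $df_\alpha\neq0$ on a punctured neighborhood
of $x_\alpha$. By compactness there are finitely many. So the compact
convex set $\Delta$ has finitely many extreme points, and is a
polytope.

Each $\Phi(x_\alpha)$ is a vertex, since $\ell_\alpha|_\Delta$ has a
strict local minimum there. At every point of $D$, \eqref{eq-corner}
shows that the facets have linearly independent normals in $\Z_G$.
This proves (1).

\subsection*{Uniqueness}

By Remark~\ref{rm-model}, the order of the structure group is locally
constant over the relative interior of a facet. So the labels are well
defined, and the weighted normals at a point of $D$ are the primitive
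inward normals of the facets through it, multiplied by their labels.

We claim that the points $\Phi(x_\alpha)$ are exactly the non-simple
vertices. We have seen that $\Delta$ is simple at all other points.
Suppose it were simple at $a=\Phi(x_\alpha)$. Form the model
$\C^n/\Gamma$ whose orthant $C$ agrees with $\Delta$ near $a$ and has
the same labels. (If $n=1$ the facet is $a$ itself, and we give it the
label $1$; the argument then shows that there are no singular points.)
The function $\ell_\alpha$ is positive on $C\smallsetminus\{a\}$. So
for small $\varepsilon$ the convex set
$E=C\cap\{0<\ell_\alpha<2\varepsilon\}$ is open in $D$, and
$\Phi\inv(E)$ lies in the conical neighborhood of $x_\alpha$. By
Lemma~\ref{lem-unique}, the parts of $M_{reg}$ and of $\C^n/\Gamma$
over $E$ are isomorphic. The isomorphism takes the link
$\{f_\alpha=\varepsilon\}$ to
$\{\sum\lambda_j|z_j|^2=\varepsilon\}/\Gamma$ for some $\lambda_j>0$.
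This is a copy of $S^{2n-1}/\Gamma$, contrary to
Definition~\ref{def-space}(3). The claim follows.

Now let $M'$ have the same labelled polytope. By the claim, $M_{reg}$
and $M'_{reg}$ lie over the same set $D$, and they have the same
weighted normals. Deleting vertices from a polytope leaves a convex
set, so Lemma~\ref{lem-unique} gives an isomorphism
$M_{reg}\to M'_{reg}$. Extend it by sending each $x_\alpha$ to the
singular point of $M'$ over the same vertex. Both spaces are compact
and have a single point over this vertex, so in both the preimages of
balls about the vertex form a neighborhood basis of that point. Hence
the extension is a homeomorphism, and (3) is proved.
\end{proof}

\begin{remark}
We did not assume that the links are connected. When there are no
singular points, the argument proves the convexity and uniqueness
parts of the theorems of Delzant and of Lerman and Tolman. The
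converse to Theorem~\ref{thm1}, that every such labelled polytope
occurs, is a separate construction by symplectic reduction; see
\cite{BGL, LT}. We have not used it.
\end{remark}

\end{document}
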